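# Localization length of a matched quarter stack with metamaterials to within a bounded number of cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a matched quarter stack of alternating right- and left-handed layers with random refractive indices and random thicknesses. Its localization length $L_{loc}$ has been known to leading order in weak disorder, where $L_{loc}^{-1}\propto\sigma^4\omega^8$ at low frequency. We obtain a closed expression for $L_{loc}$ in terms of two one-layer averages and complete elliptic integrals, and prove that it differs from the true value by at most a bounded number of unit cells. For bounded disorder with a bounded density, the bound is uniform in the frequency and in the strengths of both kinds of disorder. It cannot be replaced by a vanishing one. The result determines all divergent terms of $L_{loc}$ at long waves, shows that the zeros of the fourth-order formula are resonances with $L_{loc}\propto\sigma^{-6}$, and covers short waves. It also shows that thickness disorder destroys the $\omega^8$ law through two intermediate regimes, in one of which $L_{loc}$ does not depend on frequency.

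## 1. Introduction

Layered media that are periodic on average are among the simplest systems in which Anderson localization of classical waves can be described quantitatively (see the reviews [1, 2]). The central quantity is the Lyapunov exponent $\lambda$ per unit cell. It gives the localization length $L_{loc}=d/\lambda$, where $d$ is the mean size of a cell. When the phase of the wave is spread uniformly, $\lambda$ follows from second-order perturbation theory. When the unperturbed phase shift per cell is resonant, the phase distribution has to be found first, as at the band center of the Anderson model [3, 4].

A stack of right-handed (RH) and left-handed (LH) layers with equal impedances and equal optical paths is resonant at every frequency. Asatryan *et al* [5, 6] found numerically that fluctuations of the refractive index localize long waves in such a stack extremely weakly. Torres-Herrera, Izrailev and Makarov showed that the second-order term of $\lambda$ vanishes [7], and calculated the fourth-order term [8, 9],

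$$
\lambda\approx\frac{\zeta+2}{4}\,\sigma_\eta^4\,\frac{F^2}{V^2},\qquad 
F=(2\varphi^2-\sin^2\varphi)\cos\varphi-\varphi\sin\varphi,\qquad V^2=\varphi^2-\sin^2\varphi. \tag{1.1}
$$

Here $\varphi\propto\omega$ is the phase shift in one layer, and $\sigma_\eta^2$ and $\zeta$ are the variance and excess kurtosis of the relative index. At small $\varphi$ this gives $\lambda\propto\sigma_\eta^4\omega^8$. In [9] an integral formula for weak thickness disorder was added. These are leading-order results without error estimates. They require $\sigma_\eta\ll1$ and $\sigma_\eta\varphi\ll1$, and (1.1) gives no finite length at the zeros of $F$.

The general theory of random matrix products does not fill these gaps. The rigorous expansions at anomalies [10, 11] have a remainder of third order in the disorder, which here exceeds $\lambda$ itself. Malicet's expansion near random rotations [12] is uniform only when the rotations stay away from the identity. The relative error bound of Zhao and Li [13] uses a mean rotation, which our model does not have. Finally, Comtet, Luck, Texier and Tourigny [14], extending the work of Zanon and Derrida [15], solved the continuum limit of products close to the identity. They found elliptic integrals for zero-mean disorder (see also [16]). The elliptic function appearing below belongs to that continuum theory. What is needed in addition is a choice of its arguments for the discrete stack and a bound on the error.

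This paper has two goals. The first is to construct an explicit function $\Lambda$ of the second moments of one layer and to prove that

$$
\left|\frac{L_{loc}}{d}-\frac1\Lambda\right|\le C \tag{1.2}
$$

with one constant $C$ for all frequencies and all strengths of both disorders. The precise statement is (6.5). To our knowledge, no bound of this accuracy was available for the stack in any regime. The second goal is to work out the consequences of (1.2), including two corrections to the conclusions of [9].

## 2. Model formulation: Two one-layer averages

We use the model of [9]. The unperturbed $a$-layers are RH and the $b$-layers are LH, with $Z_a=Z_b$ and $n_ad_a=|n_b|d_b$. We put $\varphi=\omega n_ad_a/c>0$. In every layer the refractive index is multiplied by a random factor $n=1+\eta$, and the thickness by $t=1+\varrho$. The permeability is not random. In terms of the normalized electric field $Q$ and its normalized derivative $P$, an RH layer acts by the matrix

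$$
M(n,t)=\exp\left[\varphi t\begin{pmatrix}0&1\\-n^2&0\end{pmatrix}\right]
=\begin{pmatrix}\cos\psi&n^{-1}\sin\psi\\-n\sin\psi&\cos\psi\end{pmatrix},\qquad \psi=\varphi nt. \tag{2.1}
$$

In an LH layer the phase shift has the opposite sign. Marking the parameters of that layer by a tilde, we have for one cell

$$
T=M(\tilde n,\tilde t)^{-1}M(n,t),\qquad \lambda=\frac{d}{L_{loc}}=\lim_{N\to\infty}\frac1N\langle\ln\|T_N\cdots T_1\|\rangle. \tag{2.2}
$$

All random factors are independent, have mean one, and have the same distributions in both kinds of layers. Their variances are $\sigma_\eta^2$ and $\sigma_\varrho^2$. We fix a number $A>1$ and impose the following condition.

**(A)** *The factor $n$ lies in a compact interval $I\subset[1/A,A]$ and has a density not exceeding $A/|I|$. The factor $t$ either equals one, in which case we put $J=\{1\}$, or lies in a compact interval $J\subset(0,\infty)$ and has a density not exceeding $A/|J|$.*

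Flat distributions, as used in the numerical work of [9], satisfy (A). No smallness of the disorder is assumed. A density bounded by $A/|I|$ has variance at least $|I|^2/12A^2$, so $|\eta|\le C\sigma_\eta$, and likewise $|\varrho|\le C\sigma_\varrho$. From now on, the positive constants $C,c$ and those implied by $O(\cdot)$ depend on $A$ only, unless stated otherwise.

Let us collect the entries of (2.1) into a vector and introduce its second-moment matrix,

$$
v=(\cos\psi,\ n^{-1}\sin\psi,\ n\sin\psi),\qquad G_{ij}=\langle v_iv_j\rangle. \tag{2.3}
$$

The three functions are linearly independent, so $G$ is positive definite. The determinant of $M$ is the quadratic form $q(v)=v_1^2+v_2v_3=1$, whose symmetric matrix we denote by $\mathsf Q$. The associated bilinear form gives the half-trace of $T$,

$$
x=\tfrac12\operatorname{tr}T=q(v,\tilde v)=\cos(\psi-\tilde\psi)+\frac{(n-\tilde n)^2}{2n\tilde n}\sin\psi\sin\tilde\psi. \tag{2.4}
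$$

The result will depend on the disorder only through two numbers,

$$
\Omega=\tfrac12\left[1-\operatorname{tr}(G\mathsf Q)^2\right]=\tfrac12\langle1-x^2\rangle,\qquad \Delta=\tfrac14\det G. \tag{2.5}
$$

The form $q$ has signature $(+,+,-)$. Hence $G\mathsf Q$ has eigenvalues $s_1\ge s_2>0>-s_3$. Its trace is $\langle q(v)\rangle=1$, so $s_1$, $s_2$ and $-s_3$ are the roots of

$$
s^3-s^2+\Omega s+\Delta=0. \tag{2.6}
$$

Since $G$ is bounded, $s_i\le C$.

## 3. Adapted variables: Hamiltonian map

In [8, 9] the phase plane was rotated and rescaled so that the phase distribution became uniform in the lowest order. We also change variables, but fix them by an exact condition on second moments.

In the complex coordinate $u=Q+iP$, a real matrix with unit determinant acts as

$$
Tu=\alpha u+\beta\bar u,\qquad \alpha=x+iy,\qquad x^2+y^2-|\beta|^2=1. \tag{3.1}
$$

The traceless part $X=T-x\mathbb 1$ has coordinates $(y,\operatorname{Re}\beta,\operatorname{Im}\beta)$, and $\det X=y^2-|\beta|^2$. Exchanging the two layers inverts $T$. Therefore, in any variables, *the distribution of $T$ is invariant under* $(x,y,\beta)\to(x,-y,-\beta)$.

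Choose linear coordinates $\xi_i$ of the vector $v$ such that $q=\xi_1^2+\xi_2^2-\xi_3^2$ and $\langle\xi_i\xi_j\rangle=s_i\delta_{ij}$. Multiplying out (2.2) shows that the entries of $X$ are, up to order and constant factors, the components of $\tilde v\times v$. Thus $\pi_{ij}=\tilde\xi_i\xi_j-\tilde\xi_j\xi_i$ are linear coordinates of $X$, and

$$
\det X=q(v)q(\tilde v)-q(v,\tilde v)^2=\pi_{12}^2-\pi_{13}^2-\pi_{23}^2 .
$$

Because the layers are independent, the three $\pi_{ij}$ are uncorrelated, with $\langle\pi_{ij}^2\rangle=2s_is_j$.

Conjugations by $SL(2,\mathbb R)$ act on traceless matrices as the full connected Lorentz group of the form $\det X$. Hence a non-random conjugation, which does not change $\lambda$, turns $(\pi_{12},\pi_{13},\pi_{23})$ into $(y,\operatorname{Re}\beta,\operatorname{Im}\beta)$ up to signs. In these *adapted variables* the three coordinates are uncorrelated, and

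$$
g\equiv\langle y^2\rangle=2s_1s_2,\qquad g_1\equiv\langle(\operatorname{Re}\beta)^2\rangle=2s_1s_3,\qquad g_2\equiv\langle(\operatorname{Im}\beta)^2\rangle=2s_2s_3. \tag{3.2}
$$

In particular,

$$
\langle y\beta\rangle=0,\qquad\langle\beta^2\rangle=g_1-g_2,\qquad h^2\equiv\langle|\beta|^2\rangle=g_1+g_2\le C. \tag{3.3}
$$

Here $g$ measures the random rotation per cell and $h^2$ the backscattering.

Put $u=Re^{i\theta}$, $w=e^{2i\theta}$, $\alpha=|\alpha|e^{i\gamma}$ and $r=\beta/\alpha$. One cell maps

$$
w\mapsto Tw=e^{2i\gamma}\,w\,\frac{1+r\bar w}{1+\bar rw},\qquad R\mapsto R\,|\alpha|\,|1+r\bar w|. \tag{3.4}
$$

By the Furstenberg–Kifer theorem [17], the phase has a stationary distribution $\nu$ for which

$$
\lambda=\int\big\langle\ln|\alpha|+\operatorname{Re}\ln(1+r\bar w)\big\rangle\,d\nu. \tag{3.5}
$$

## 4. Arbitrary disorder: Uniform bounds

The passage to adapted variables can be arbitrarily anisotropic. We therefore need bounds that do not depend on the choice of variables. They come from the Turán–Nazarov inequality [18]: if $p(z)=\sum_{j=1}^Nc_je^{i\kappa_jz}$ with real $\kappa_j$, and $E$ is a measurable subset of an interval $I$, then

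$$
\sup_I|p|\le\left(C_0|I|/|E|\right)^{N-1}\sup_E|p|, \tag{4.1}
$$

where $C_0$ is an absolute constant. The frequencies do not enter.

Let $z$ have a density at most $A/|I|$ on $I$. The set where $|p|^2\le2\langle|p|^2\rangle$ has probability at least $1/2$, hence length at least $|I|/2A$. For bounded $N$ we obtain

$$
\sup_I|p|^2\le C\langle|p|^2\rangle. \tag{4.2}
$$

Writing $z=\lim_{\epsilon\to0}(e^{i\epsilon z}-1)/i\epsilon$ extends (4.2) to the case where the $c_j$ are polynomials in $z$ of bounded degree.

Now let $p(T)$ be any polynomial of degree at most three in the entries of $T$. In each of the variables $n,t,\tilde n,\tilde t$, the function $(n\tilde n)^3p(T)$ is a sum of at most seven such exponentials with coefficients of degree at most six. Applying (4.2) to the four variables in turn gives

$$
\sup_{\mathcal B}|p(T)|^2\le C\langle|p(T)|^2\rangle,\qquad \mathcal B=(I\times J)^2. \tag{4.3}
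$$

The coefficients of $p$ are arbitrary, so this holds in the adapted variables too. In particular, everywhere on $\mathcal B$,

$$
|\beta|\le Ch,\qquad |y|\le C\sqrt g,\qquad 1\le|\alpha|\le C,\qquad |r|\le1-c. \tag{4.4}
$$

Next we show that backscattering never dominates rotation,

$$
h^2\le Cg. \tag{4.5}
$$

If $\sup|y|\ge1/2$, then $g\ge c$ and (4.5) follows from (3.3). Otherwise $x^2\ge3/4$ on $\mathcal B$. The box $\mathcal B$ is connected and contains points with $T=\mathbb 1$, so $x>0$ throughout. We claim that $x\le1$, that is $|\beta|\le|y|$, whenever the two layers differ in one parameter only.

For $n=\tilde n$ this is clear from (2.4). For $t=\tilde t$, consider a solution of $Q'=P$, $P'=-n^2Q$ with fixed initial vector $u$. At the end of the layer,

$$
Q\,\partial_nP-P\,\partial_nQ=-2n\int_0^{\varphi t}Q^2\,dz<0 .
$$

Thus $Tu$ turns strictly monotonically as $n$ moves away from $\tilde n$. If $x>1$ for some $n$, take $u$ to be an eigenvector there. Its eigenvalue is positive, so $Tu$ has made a non-zero number of full turns. At an intermediate $n$ the vector $Tu$ was then a negative multiple of $u$, which contradicts $x>0$. This proves the claim.

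A general $T$ is the product of $M(\tilde n,\tilde t)^{-1}M(n,\tilde t)$ and $M(n,\tilde t)^{-1}M(n,t)$, and the claim applies to both factors. The composition rule $\beta=\alpha_1\beta_2+\beta_1\bar\alpha_2$ gives $|\beta|\le\sqrt5\sup|y|$. Together with (4.4), this proves (4.5).

We also need to exclude resonances of the random angle $\gamma$. This angle can be chosen continuous on $\mathcal B$ and zero at a point where $T=\mathbb 1$. The values of $|\gamma|$ then fill an interval starting at zero. Hence $\sup|\sin j\gamma|\ge\sup|\sin\gamma|\ge c\sqrt g$ for $j\ge1$. Applying (4.3) to $\operatorname{Im}\alpha^j=|\alpha|^j\sin j\gamma$, we find

$$
\langle\sin^2j\gamma\rangle\ge cg,\qquad j=1,2,3. \tag{4.6}
$$

Finally, the inversion symmetry reverses the signs of both $\beta$ and $\gamma$. For odd $l$ and bounded integers $j,l$, it allows $e^{ij\gamma}$ to be replaced by $i\sin j\gamma=O(|y|)$ in the following average:

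$$
\left\langle\beta^l|\alpha|^{-l}e^{ij\gamma}\right\rangle=O(h^l\sqrt g). \tag{4.7}
$$

The same holds with $\bar\beta$ in place of $\beta$.

## 5. Arbitrary disorder: Phase distribution

Let $m_j=\int w^j\,d\nu$ be the harmonics of the stationary distribution. From (3.4) and (4.4),

$$
(Tw)^j=e^{2ij\gamma}\left[w^j+jr\,w^{j-1}-j\bar r\,w^{j+1}\right]+O(|\beta|^2),\qquad j=1,2,3. \tag{5.1}
$$

By symmetry $\langle e^{2ij\gamma}\rangle=1-2\langle\sin^2j\gamma\rangle$. We average (5.1), integrate over $\nu$, and use (4.6) and (4.7). This gives

$$
g|m_j|\le Ch\sqrt g\,\left(|m_{j-1}|+|m_{j+1}|\right)+Ch^2 .
$$

For $j=1,3$ we insert $|m_i|\le1$ and (4.5). We then substitute the outcome into the inequality for $j=2$. The result is

$$
|m_1|+|m_3|\le Ch/\sqrt g,\qquad |m_2|\le Ch^2/g. \tag{5.2}
$$

The harmonic $m_2$ is needed more accurately. The matrix $X$ generates the phase velocity $U(\theta)=y+\operatorname{Im}(\beta\bar w)$. Define

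$$
D(\theta)=\langle U^2\rangle=g+g_1\sin^22\theta+g_2\cos^22\theta,\qquad
\mathcal Lf=\tfrac12\langle U(Uf')'\rangle=\tfrac12\sqrt D\,\big(\sqrt D f'\big)'. \tag{5.3}
$$

The Fokker–Planck equation associated with $\mathcal L$ has the normalized stationary solution $\rho\propto D^{-1/2}$ on $0\le\theta<\pi$. By (4.5), $D/g$ is bounded above and below and has bounded derivatives. We now prove that

$$
\operatorname{Re}m_2=m+O(h^2),\qquad m=\int_0^\pi\rho\cos4\theta\,d\theta. \tag{5.4}
$$

Since $\rho=1/\pi+O(h^2/g)$, we have $m=O(h^2/g)$. If $g$ exceeds a fixed small constant, (5.4) therefore follows from (5.2). So let $g$ be small.

Then $|X|\le C\sqrt g$ and $x=\sqrt{1-\det X}$. Consequently $T^{\pm1}=e^{\pm\tau X}$, where $\tau=1+O(|X|^2)$ is analytic in $X$. For a smooth $\pi$-periodic function $f$, put

$$
Y_f=\tfrac12\left[f(T\theta)+f(T^{-1}\theta)\right]-f(\theta)-\tfrac12U(Uf')'.
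$$

Taylor expansion along the flow of $U$ contains even orders only, so $|Y_f|\le C|X|^4\|f\|_{C^4}$. Stationarity and inversion symmetry give $\int\mathcal Lf\,d\nu=-\int\langle Y_f\rangle d\nu$. Therefore

$$
\left|\int\mathcal Lf\,d\nu\right|\le Cg^2\|f\|_{C^4}. \tag{5.5}
$$

For $f=w^2$ a better bound holds. The remainder $Y_f$ is analytic in $X$ and vanishes to fourth order at $X=0$. Expanding it in $\beta$, and reading off the dependence on $w$ from (5.1) and from the form of $U$, we get

$$
Y_f=Y_0(y)\,w^2+Y_1(y)\,\beta w+Y_2(y)\,\bar\beta w^3+O(|\beta|^2|X|^2),
$$

with $Y_0=O(y^4)$ and $Y_1,Y_2=O(|y|^3)$. Integration over $\nu$ and (5.2) yield

$$
\left|\int\mathcal L\cos4\theta\,d\nu\right|\le C\left[g^2|m_2|+g^{3/2}h\,(|m_1|+|m_3|)+gh^2\right]\le Cgh^2. \tag{5.6}
$$

Now write $\mathcal L\cos4\theta=-8g\cos4\theta+e(\theta)$. By (5.3), $\|e\|_{C^2}\le Ch^2$. Integrating this identity against $\rho$, and then against $\nu$, gives

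$$
8gm=\bar e\equiv\int_0^\pi e\rho\,d\theta,\qquad 8g\operatorname{Re}m_2=\int e\,d\nu+O(gh^2).
$$

The equation $\mathcal Lf=e-\bar e$ is solved by two integrations of (5.3). Its solution is periodic because $\int(e-\bar e)D^{-1/2}d\theta=0$, and it satisfies $\|f\|_{C^4}\le Ch^2/g$. Inserting this $f$ into (5.5) shows that $\int e\,d\nu=\bar e+O(gh^2)$. This proves (5.4).

## 6. RH-LH matched quarter stack: Localization length

Expanding the logarithms in (3.5), we have

$$
\lambda=\tfrac12h^2+\operatorname{Re}\left[\langle r\rangle\bar m_1-\tfrac12\langle r^2\rangle\bar m_2+\tfrac13\langle r^3\rangle\bar m_3\right]+O(h^4).
$$

Inversion symmetry and the condition $\langle y\beta\rangle=0$ give

$$
\langle r\rangle=-i\left\langle\frac{y\beta}{1+|\beta|^2}\right\rangle=O(h^3\sqrt g),\qquad
\langle r^2\rangle=\left\langle\frac{\beta^2\cos2\gamma}{1+|\beta|^2}\right\rangle=g_1-g_2+O(h^2g).
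$$

By (4.7), also $\langle r^3\rangle=O(h^3\sqrt g)$. After multiplication by the bounds (5.2), each of these three remainders becomes $O(h^4)$. Using (5.4), we arrive at

$$
\lambda=\Lambda+O(h^4),\qquad \Lambda=\tfrac12h^2-\tfrac12(g_1-g_2)\,m. \tag{6.1}
$$

By the definition of $m$,

$$
\Lambda=\int_0^\pi\left(g_1\sin^22\theta+g_2\cos^22\theta\right)\rho\,d\theta=\frac{\int_0^\pi D^{1/2}d\theta}{\int_0^\pi D^{-1/2}d\theta}-g. \tag{6.2}
$$

Since $\rho\ge c$, the first form shows that $ch^2\le\Lambda\le h^2$. In the second form we substitute $D=(g+g_1)(1-k^2\cos^22\theta)$, where $k^2=(g_1-g_2)/(g+g_1)$. With (3.2) this gives

$$
\boxed{\ \Lambda=2s_1\left[(s_2+s_3)\frac{\mathbf E(k)}{\mathbf K(k)}-s_2\right],\qquad k^2=\frac{s_3(s_1-s_2)}{s_1(s_2+s_3)}\ } \tag{6.3}
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k$. We have thus proved

$$
|\lambda-\Lambda|\le C\Lambda^2. \tag{6.4}
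$$

To pass to the length we need $\lambda\ge c\Lambda$. For $h$ below some constant $h_0$ this follows from (6.4). For $h\ge h_0$ we use Furstenberg's theorem [19, 20]. It states that the stationary distribution is unique and $\lambda>0$, unless the matrices lie in a compact subgroup or preserve a line or a pair of lines.

Suppose that $\lambda\to0$ along a sequence of stacks with the same $A$ and with $h\ge h_0$. By (4.4) the adapted matrices are uniformly bounded. Along a subsequence, their distributions converge to some $\mu$, and the measures $\nu$ converge to a $\mu$-stationary measure. The sets $T(\mathcal B)$ converge in the Hausdorff metric to a connected set $\mathcal S\ni\mathbb 1$. The integral (3.5) vanishes in the limit, so $\mu$ must be one of the exceptional cases.

For $\mu$, the second-moment matrix of $X$ is diagonal, with $h>0$ and, by (4.5), $g>0$. This excludes all three cases.

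- In a compact subgroup all $X$ are proportional, so that matrix would have rank at most one.
- An invariant line at angle $\theta$ would give $D(\theta)=0$, whereas $D\ge g$.
- Invariance of a pair of lines is expressed by quadratic equations. By the limit of (4.3) they hold on all of $\mathcal S$. Since $\mathcal S$ is connected and contains $\mathbb 1$, each of the two lines is invariant, which has just been excluded.

Hence $\lambda\ge c$ for $h\ge h_0$. Dividing (6.4) by $\lambda\Lambda$ gives the main result.

*For every $A$ there is a constant $C$ such that, for all $\varphi>0$ and all distributions satisfying (A),*

$$
\boxed{\ \left|\frac{L_{loc}}{d}-\frac1\Lambda\right|\le C\ } \tag{6.5}
$$

*where $\Lambda$ is given by (6.3) in terms of the roots of (2.6).*

When backscattering is much weaker than rotation, the result takes an elementary form. We use $\mathbf E/\mathbf K=1-k^2/2-k^4/16+O(k^6)$ and $(g_1-g_2)^2=h^4[1+O(g)]$ to obtain

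$$
\frac1\Lambda=\frac{2}{h^2}+\frac1{4g}+O\!\left(1+\frac{h^2}{g^2}\right).
$$

The relations between the roots of (2.6) read $h^2=2s_3(1+s_3)$, $g=2\Omega+h^2$ and $2\Delta=gs_3$. They imply $2/h^2=\Omega/\Delta+2/g+O(1)$. For $\Omega>0$ they also imply $g\ge2\Omega$ and $h^2\le C\Delta/\Omega$. Thus, whenever $\Omega>0$,

$$
\frac{L_{loc}}d=\frac\Omega\Delta+\frac{9}{8\Omega}+O\!\left(1+\frac{\Delta}{\Omega^3}\right). \tag{6.6}
$$

The order of the error in (6.5) is optimal. To see this, take $t=1$ and let $\varphi\to\infty$. By the Riemann–Lebesgue lemma, $\psi$ modulo $2\pi$ becomes uniform and independent of $n$. The limiting distribution of $T$ is not exceptional, so $\lambda$ converges to its Lyapunov exponent. With uniform phases each interface contributes $\langle\ln\cosh\delta\rangle$, where $\delta=\frac12\ln(n/\tilde n)$, and there are two interfaces per cell.

In the same limit $\Omega=(5-\Pi)/16$ and $\Delta=(\Pi-1)/32$, where $\Pi=\langle n^2\rangle\langle n^{-2}\rangle=\langle\cosh4\delta\rangle$. Expansion in $\delta$ gives $\lambda=(\Pi-1)/8-\frac32\langle\delta^4\rangle+O(\sigma_\eta^6)$. Therefore, as $\sigma_\eta\to0$,

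$$
\frac{L_{loc}}d=\frac8{\Pi-1}+\frac92+\frac34\,\zeta+o(1). \tag{6.7}
$$

Two distributions with equal $\Pi$ and different $\zeta$ have the same $\Omega$ and $\Delta$, but their lengths differ by a finite number of cells. So no continuous function of $\Omega$ and $\Delta$ reproduces $L_{loc}/d$ with an error that vanishes as $L_{loc}\to\infty$.

## 7. Compositional disorder: Long waves, resonances and short waves

In this section $t=1$. To evaluate $\Delta$, we introduce the mean square residual

$$
\mathcal R(f\,|\,f_1,f_2)=\min_{c_1,c_2}\langle(f-c_1f_1-c_2f_2)^2\rangle .
$$

The Gram determinant of $f_1,f_2,f$ equals that of $f_1,f_2$ multiplied by $\mathcal R$. By (4.2), $\mathcal R(c_2\eta^2+c_3\eta^3|1,\eta)$ is comparable to $c_2^2\sigma_\eta^4+c_3^2\sigma_\eta^6$. In particular,

$$
\mathcal R(\eta^2|1,\eta)=\zeta_*\sigma_\eta^4,\qquad \zeta_*=\zeta+2-\chi^2\ge c, \tag{7.1}
$$

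where $\chi=\langle\eta^3\rangle/\sigma_\eta^3$ is the skewness.

**Long waves.** For any $t$, and for $0<\psi<\pi$, we can factorize

$$
v=v_2\,(f/\varphi,\ 1,\ n^2),\qquad f=t^{-1}\psi\cot\psi=t^{-1}\left(1-\frac{\psi^2}3-\frac{\psi^4}{45}-\dots\right). \tag{7.2}
$$

At $t=1$ the first two terms of $f$ are linear combinations of $1$ and $n^2$. For a fixed distribution of any width, $\Delta$ is therefore of exact order $\varphi^{12}$. From (2.4), $\Omega=\frac1{12}\operatorname{Var}(n^2)\,\varphi^4+O(\varphi^6)$. So the remainder in (6.6) stays bounded as $\varphi\to0$.

Both $\Omega$ and $\Delta$ are entire functions of $\varphi^2$. The Laurent expansion of $\Omega/\Delta+9/(8\Omega)$ thus gives exactly all four divergent terms of $L_{loc}$, of orders $\omega^{-8}$, $\omega^{-6}$, $\omega^{-4}$ and $\omega^{-2}$.

**Resonances.** We first locate the zeros of $F$. Differentiation of (7.2) gives

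$$
\frac{\partial^2f}{\partial(n^2)^2}\bigg|_{n=t=1}=\frac{\varphi F}{4\sin^3\varphi}. \tag{7.3}
$$

All non-constant terms of the series in (7.2) are negative, so $F<0$ on $(0,\pi)$. Next, $F(j\pi)=2(-1)^j(j\pi)^2$. At a zero of $F$ with $\varphi>\pi$,

$$
\frac{F'}{\sin\varphi}=\frac{3\varphi^2}{2\varphi^2-\sin^2\varphi}-3\cos^2\varphi-2\varphi^2<0 .
$$

Thus every interval $(j\pi,(j+1)\pi)$ with $j\ge1$ contains exactly one zero, and it is simple. The first is at $\varphi\approx4.60$.

Let $\varphi$ range over a compact subset of $(0,\infty)$, on which the constants may now depend, and let $\sigma_\eta\to0$. From (2.4), $\Omega=\sigma_\eta^2V^2[1+O(\sigma_\eta)]$. For $\Delta$ we use the Wronskian

$$
\det(v,\partial_nv,\partial_n^2v)=2n^{-3}F(\varphi n).
$$

Complete $v$ and $\partial_nv$, taken at $n=1$, to a basis of unit determinant. In this basis the components of $v(n)$ are

$$
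1+O(\eta^2),\qquad \eta+O(\eta^2),\qquad F\eta^2+\left(\tfrac13\varphi F'-F\right)\eta^3+O(\eta^4).
$$

Because $F$ and $F'$ do not vanish together, the terms $O(\cdot)$ and $-F\eta^3$ change the Gram determinant by a relative amount $O(\sigma_\eta)$. In particular $\Delta=O(\sigma_\eta^6)$, and (6.6) yields

$$
\lambda=\frac{\mathcal R\left(F\eta^2+\frac13\varphi F'\eta^3\,\big|\,1,\eta\right)}{4V^2}\,[1+O(\sigma_\eta)]. \tag{7.4}
$$

Away from the zeros of $F$, this is (1.1) with $\zeta+2$ replaced by $\zeta+2-\chi^2$. So (1.1) holds to leading order only for zero skewness. A two-valued disorder, although outside (A), gives an independent check. There $\zeta+2=\chi^2$, and $T$ takes only the values $\mathbb 1$, $T_0$ and $T_0^{-1}$, so that indeed $\lambda=0$.

At the zeros of $F$, (7.4) gives a finite length of order $\sigma_\eta^{-6}$. For the flat distribution it reads

$$
\lambda=\frac{\sigma_\eta^4}{5V^2}\left(F^2+\frac3{35}\,\sigma_\eta^2\varphi^2F'^2\right)[1+O(\sigma_\eta)]. \tag{7.5}
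$$

Each zero is therefore a Lorentzian peak of $L_{loc}$, with half-width $\sqrt{3/35}\,\sigma_\eta\varphi$ in $\varphi$.

**Short waves.** Let $\sigma_\eta\to0$ with $\sigma_\eta\varphi\ge z_0>0$, a region where (1.1) does not apply. The constants may now depend on $z_0$. The number $\Delta$ is the Gram determinant of $v_1$, $(v_2+v_3)/2$ and $(v_3-v_2)/2$. Up to $O(\sigma_\eta^2)$, these functions are $\cos\psi$, $\sin\psi$ and $\eta\sin\psi$.

The Gram determinant of $\cos\psi$ and $\sin\psi$ is $\frac12\langle\sin^2(\psi-\tilde\psi)\rangle$. It is at least $c$ by (4.2), and it equals $\Omega+O(\sigma_\eta^2)$ by (2.4). Hence (6.6) gives

$$
\lambda=\mathcal R(\eta\sin\psi\,|\,\cos\psi,\sin\psi)+O(\sigma_\eta^3). \tag{7.6}
$$

For a fixed shape of the distribution, the main term is $\sigma_\eta^2[\frac12+o(1)]$ as $\sigma_\eta\varphi\to\infty$. This is the average over $\varphi$ of the value $\sigma_\eta^2\sin^2\varphi$ found in [9] for the RH-RH stack. The anomalous suppression of localization thus ends at $\varphi\sim1/\sigma_\eta$.

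## 8. Weak disorder of both kinds: Four regimes

Let $\sigma=\max(\sigma_\eta,\sigma_\varrho)\to0$ and $0<\varphi\le\varphi_*<\pi$. The constants may depend on $\varphi_*$, but not on $\varphi$ or on the ratio of the variances.

In (7.2) we have $v_2=\sin\varphi\,[1+O(\sigma)]$. Therefore

$$
\det G=\varphi^{-2}\sin^6\varphi\;\operatorname{Var}(n^2)\,\mathcal R(f|1,n^2)\,[1+O(\sigma)].
$$

Let $\bar f$ be the average of $f$ over $t$. By independence,

$$
\mathcal R(f|1,n^2)=\langle(f-\bar f)^2\rangle+\mathcal R(\bar f|1,n^2).
$$

Since $\partial_tf=-\varphi^2n^2/\sin^2\psi$, the first term is $\sigma_\varrho^2\varphi^4/\sin^4\varphi$, up to a factor $1+O(\sigma)$. By the series in (7.2), the second derivative of $\bar f$ with respect to $n^2$ equals (7.3) up to such a factor. With (7.1), the second term is then $\zeta_*\sigma_\eta^4\varphi^2F^2/(4\sin^6\varphi)$ to the same accuracy. Thus

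$$
\Delta=\Delta_0[1+O(\sigma)],\qquad \Delta_0=\sigma_\eta^2\sigma_\varrho^2\,\varphi^2\sin^2\varphi+\tfrac14\zeta_*\sigma_\eta^6F^2. \tag{8.1}
$$

By (2.4), the analytic function $1-x^2$ vanishes to second order when the two layers coincide. It is divisible by $\varphi^2$, and by $\varphi^4$ when $t=\tilde t$. Hence

$$
1-x^2=q_0(n-\tilde n)^2+2q_1(n-\tilde n)(t-\tilde t)+q_2(t-\tilde t)^2,
$$

with $q_0=V^2[1+O(\sigma)]$ and $q_1,q_2=\varphi^2[1+O(\sigma)]$. The leading part of the mixed term averages to zero, and the rest is $O(\sigma\sqrt{\Delta_0})$. So

$$
\Omega=\Omega_0+O(\sigma\,\Xi),\qquad \Omega_0=\sigma_\eta^2V^2+\sigma_\varrho^2\varphi^2,\qquad \Xi=\sqrt{\Omega_0^2+4\Delta_0}. \tag{8.2}
$$

Equation (2.6) now gives $s_1=1+O(\sigma^2)$, $s_2-s_3=\Omega_0+O(\sigma\Xi)$ and $s_2s_3=\Delta_0[1+O(\sigma)]$. It follows that $g=\Xi+\Omega_0$ and $g_1=\Xi-\Omega_0$, each with relative error $O(\sigma)$, while $g_2=O(\sigma^2g_1)$. The integrand in the first form of (6.2) is positive, so such errors change $\Lambda$ only by a factor $1+O(\sigma)$. We conclude that

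$$
\lambda=\left[\Xi\left(\frac{2\mathbf E(k)}{\mathbf K(k)}-1\right)-\Omega_0\right][1+O(\sigma)],\qquad k^2=\frac12\left(1-\frac{\Omega_0}{\Xi}\right). \tag{8.3}
$$

For $\Delta_0\ll\Omega_0^2$ this reduces to $\Delta_0/\Omega_0$. For $\Delta_0\gg\Omega_0^2$ we have $k^2\to1/2$, and Legendre's relation gives $\lambda\simeq16\pi^2\,\Gamma(1/4)^{-4}\sqrt{\Delta_0}$. The numerical factor, approximately $0.914$, is the constant of the band-center anomaly [3, 4].

At long waves $V^2\simeq\varphi^4/3$ and $F\simeq-8\varphi^6/45$. Therefore

$$
\lambda\simeq
\begin{cases}
\dfrac{16}{675}\,\zeta_*\,\sigma_\eta^4\varphi^8, & \sigma_\varrho\ll\sigma_\eta^2\varphi^4,\\[8pt]
3\sigma_\varrho^2, & \sigma_\eta^2\varphi^4\ll\sigma_\varrho\ll\sigma_\eta\varphi^2,\\[6pt]
\dfrac{16\pi^2}{\Gamma(1/4)^4}\,\sigma_\eta\sigma_\varrho\,\varphi^2, & \sigma_\eta\varphi^2\ll\sigma_\varrho\ll\sigma_\eta,\\[10pt]
\sigma_\eta^2\varphi^2, & \sigma_\eta\ll\sigma_\varrho .
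\end{cases} \tag{8.4}
$$

The first line, for zero skewness, and the last line were obtained in [9]. The two middle lines are implicit in the integral formula of that paper but were not identified there. Instead, the last line was stated to hold also for $\varphi^6\sigma_\eta^4\ll\sigma_\varrho^2\ll\sigma_\eta^2$. According to (8.4), it overestimates $\lambda$ in that range by a large factor, at least of order $\sigma_\eta/\sigma_\varrho$.

Suppose that $\sigma_\varrho\ll\sigma_\eta^2$ and the frequency is lowered. The localization length first grows as $\omega^{-8}$. It then stays at $d/3\sigma_\varrho^2$ in the window $(\sigma_\varrho/\sigma_\eta)^{1/2}\ll\varphi\ll(\sigma_\varrho/\sigma_\eta^2)^{1/4}$. Below this window it grows as $\omega^{-2}$.

## 9. Conclusion

We have determined the localization length of the RH-LH matched quarter stack, with both compositional and positional disorder, up to a bounded number of cells. The formula (6.3) contains only the two averages (2.5), and the bound (6.5) is uniform in frequency and in disorder strength. At a given weak disorder the error does not grow as $L_{loc}$ diverges like $\omega^{-8}$, and it remains bounded at the resonances where the fourth-order theory gives no finite length.

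Three properties of the model are responsible for this accuracy. The cell matrix and its inverse have the same distribution, which suppresses the odd orders. The phase depends monotonically on the refractive index, which keeps the random rotation from becoming much weaker than the backscattering. The matrix entries are exponential polynomials in the random parameters, so their averages control their maxima in any variables and at any frequency.

The proof requires exact matching of the mean optical paths, identical statistics in the two kinds of layers, and condition (A). It does not cover detuned or absorbing stacks, nor discrete or unbounded disorder. The constant in (6.5) is shown to be finite but is not evaluated.
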